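# Integral Kato–Siegel classes and sharp denominators for the canonical Green current of an abelian scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillot and Rössler constructed a canonical Green current $\mathfrak g$ for the zero section of an abelian scheme of relative dimension $g$. They bounded its denominators at torsion sections relative to $K_1$, and asked for an analogue in integral motivic cohomology. We prove this analogue. For sections of even order $n$ over a field, the optimal constant is the denominator of the partial zeta value $\zeta(1-2g;\,1\bmod n)$. For odd $n$ it is this number or twice it. We also prove an integral form of their characterisation of $\mathfrak g$, extend Kato's theta function ${}_c\theta$ to all dimensions with integer coefficients, and remove the factor $(g-1)!$ from the Ekedahl–van der Geer bound for the order of $\lambda_g$.

## 1. Introduction

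### 1.1 Notation

Throughout, $S$ is a connected, regular, excellent, separated Noetherian scheme and $\pi:A\to S$ is an abelian scheme of relative dimension $g\ge1$. The zero section is $e$, with image $S_0$. Coefficients are integral unless indicated otherwise.

For a regular scheme $X$, consider the Gersten complex $C^j(X,q)=\bigoplus_{x\in X^{(j)}}K_{q-j}(k(x))$. Its cohomology groups in degrees $q$ and $q-1$ are $\mathrm{CH}^q(X)$ and $\mathrm{CH}^{q,q-1}(X)$. If $X$ is smooth over a field, the latter is $\mathrm{CH}^q(X,1)=H^{2q-1}_{\mathcal M}(X,\mathbb Z(q))$. Put
$$G(X)=C^{g-1}(X,g)/dC^{g-2}(X,g).$$
Its elements are sums of pairs $(W,f)$, with $W$ of codimension $g-1$ and $f\in k(W)^\times$, modulo tame symbols. The kernel of $\operatorname{div}:G(X)\to Z^g(X)$ is $\mathrm{CH}^{g,g-1}(X)$.

As in [MR], an arithmetic variety $X$ is regular, flat and quasi-projective over an arithmetic ring. Let $\widetilde E(X)\subset\widetilde D(X)$ be the spaces of real $(g-1,g-1)$-forms and currents on $X(\mathbb C)$, with the usual symmetry under conjugation, modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$. The formula $\rho(W,f)=-\log|f|^2\,\delta_W$ defines a map $\rho:G(X)\to\widetilde D(X)$. The group $\widehat{\mathrm{CH}}{}^g(X)$ consists of cycles with Green currents, modulo the pairs $(\operatorname{div}f,\rho f)$. By [GS, Thm. 3.3.5] there is an exact sequence
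$$\mathrm{CH}^{g,g-1}(X)\xrightarrow{\ \rho\ }\widetilde E(X)\xrightarrow{\ \iota\ }\widehat{\mathrm{CH}}{}^g(X)\to \mathrm{CH}^g(X)\to0.\tag{1}$$
The first map is called $\mathrm{cyc}_{\rm an}$ in [MR]. We write $L(X)$ for its image.

For $n\ge1$, let $d_{g,n}$ be the denominator of
$$\zeta(1-2g;\,1\bmod n)=-\,n^{2g-1}\frac{B_{2g}(1/n)}{2g}.$$
Lemma 5.1 shows that
$$d_{g,n}=\prod_{p\mid n}p^{\,v_p(2gn)}\prod_{p\nmid n,\ (p-1)\mid 2g}p^{\,1+v_p(2g)}.\tag{2}$$
Put $N_{2g}=2d_{g,1}$. Its first values are $24,240,504,480$.

### 1.2 Previously known results

Let $\overline{\mathcal P}$ be the Poincaré bundle on $A\times_SA^\vee$ with its canonical metric, and let $\mathrm{pr}$ be the projection to $A$. Our $A$ is the $\mathcal A^\vee$ of [MR].

**Theorem** (Maillot–Rössler [MR, Thm. 1.1]). *If $S$ is an arithmetic variety, there is a unique $\mathfrak g\in\widetilde D(A)$ such that:*

* *(a) $\mathfrak g$ is a class of Green currents for $S_0$;*
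* *(b) $\hat z:=(S_0,\mathfrak g)$ equals $(-1)^g\,\mathrm{pr}_*\big(\hat c_1(\overline{\mathcal P})^{2g}\big)/(2g)!$ in $\widehat{\mathrm{CH}}{}^g(A)_{\mathbb Q}$;*
* *(c) $[m]_*\mathfrak g=\mathfrak g$ for all $m\ge2$.*

Let $\sigma$ be a section of order $n$ disjoint from $S_0$. Up to sign, $\sigma^*\mathfrak g$ is the lowest component of an analytic torsion form. By [MR, Thm. 1.3], the class of that form in $\widehat K_0(S)$ is killed by $2gnN_{2g}$. A refinement in [MR, §4.2] lowers this to $2d_{g,n}$, and to $d_{g,n}$ if $4\mid n$.

In the remark after their Theorem 1.3, Maillot and Rössler ask for an analogue with $L(S)$ in place of the regulator image of $K_1(S)$. They suggest that the Bernoulli denominators belong to the integral structure of $K_1$ rather than to that of motivic cohomology. The difficulty is that passing from $K$-theory to cycles by the $g$-th Chern class costs a factor $(g-1)!$.

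The best related results known to me are as follows.

* For $g=1$ and $(c,6)=1$, Kato [Kat, Prop. 1.3] constructed a unique norm-invariant function ${}_c\theta$ with divisor $c^2S_0-A[c]$.
* For all $g$, with rational coefficients, Kings and Rössler [KR] characterised the analogous class, the degree zero polylogarithm, and computed its regulator in terms of $\mathfrak g$. See also [Sc]. Sharifi and Venkatesh [SV] use such classes on the square of an elliptic curve, with small primes inverted.
* Kings and Scarponi [KS] replaced axiom (b) by an eigenvalue condition in $\widehat{\mathrm{CH}}{}^g(A)_{\mathbb Q}$.
* For $S$ smooth over a field, under a liftability hypothesis, Fourier theory on Chow groups holds after inverting $(2g+\dim S+1)!$ [H+]. There are integral results in Betti cohomology [Su, BKL] and in étale motivic cohomology [Kah].
* Let $\lambda_g$ be the top Chern class of the Hodge bundle on the moduli stack $\mathcal A_g$ over a field. Ekedahl and van der Geer [EvdG] proved that $(g-1)!\,N_{2g}\lambda_g=0$, and that over $\mathbb C$ its order is divisible by $N_{2g}/2$. Bishop [Bi] recently showed that $\lambda_3$ has order $504$ over $\mathbb C$.

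### 1.3 New results

For $c\ge1$ put
$$\Lambda_c=\mathbb Z\big[1/\gcd(c,(2g+1)!)\big].$$
Thus $\Lambda_c\subset\mathbb Z[1/c]$, and $\Lambda_c=\mathbb Z$ if $c$ is prime to $(2g+1)!$.

**Theorem A.** *There is a unique class ${}_c\Theta\in \mathrm{CH}^{g,g-1}(A\setminus A[c])\otimes\Lambda_c\subset G(A)\otimes\Lambda_c$ such that*
$$\operatorname{div}{}_c\Theta=c^{2g}S_0-A[c],\qquad [a]_*\,{}_c\Theta={}_c\Theta\quad\text{for all }a\ge 1\text{ prime to }c.$$

There is no condition on the characteristic or on polarisations. For $g=1$, the condition $\Lambda_c=\mathbb Z$ is exactly Kato's condition $(c,6)=1$.

The next result strengthens [MR, Thm. 1.1].

**Theorem B.** *Let $S$ be an arithmetic variety.*

1. *The class $\mathfrak g$ is determined by (a) together with (c) for a single $m\ge2$. No substitute for (b) is needed.*
2. *The identity (b) holds in $\widehat{\mathrm{CH}}{}^g(A)\otimes\mathbb Z[1/(2g+1)!]$.*
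3. *We have $\rho({}_c\Theta)=c^{2g}\mathfrak g-[c]^*\mathfrak g$. In particular, $[c]^*\hat z=c^{2g}\hat z$ in $\widehat{\mathrm{CH}}{}^g(A)\otimes\Lambda_c$.*

Our main result answers the question of Maillot and Rössler.

**Theorem C.** *Let $S$ be an arithmetic variety, and let $\sigma\in A(S)$ have order $n$ and be disjoint from $S_0$.*

1. *We have $2d_{g,n}\cdot\sigma^*\mathfrak g\in L(S)$.*
2. *If $4\mid n$, or if $n$ is even and $6$ is invertible on $S$, then $d_{g,n}\cdot\sigma^*\mathfrak g\in L(S)$.*
3. *For every $g\ge1$ and $n\ge2$ there is such a triple $(S,A,\sigma)$ over $\mathbb C$ for which every integer $m$ with $m\cdot\sigma^*\mathfrak g\in L(S)$ is divisible by $d_{g,n}$.*

So the Bernoulli denominators do belong to motivic cohomology, and no factorial occurs. The constant in (2) is optimal. In the cases not covered by (2), I do not determine whether the factor $2$ in (1) is needed.

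**Corollary D.** *We have $N_{2g}\cdot c_g(e^*\Omega_{A/S})=0$ in $\mathrm{CH}^g(S)$. Hence $N_{2g}\lambda_g=0$ in $\mathrm{CH}^g(\mathcal A_g)$, over any field and over $\mathbb Z$.*

With [EvdG], this shows that over $\mathbb C$ the order of $\lambda_g$ is $N_{2g}$ or $N_{2g}/2$ for every $g$. By [Bi], the upper bound is attained for $g=3$.

The method is to avoid Grothendieck–Riemann–Roch when controlling torsion. We show directly that the graph of $[a]$ is a polynomial function of $a$ in the integral Chow group. This lets us carry Sullivan's topological argument [Su] and Kato's norm argument over to cycles. The theorem of Maillot–Rössler quoted above is used as an input.

## 2. Multiplication on integral Chow groups

**Lemma 2.1.** *Let $A$ be an abelian variety over any field $k$. Every $z\in \mathrm{CH}_0(A)$ of degree zero is nilpotent for the Pontryagin product $*$.*

Over an algebraically closed field this is due to Bloch [Bl]. That gives the lemma up to torsion, but the torsion is what matters here. The use of symmetric powers follows Voevodsky [Voe] and Voisin [Voi].

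*Proof. Step 1.* Suppose $z=f_*D$, where $f:C\to A$ is a morphism from a smooth, projective, geometrically connected curve with a rational point, and $\deg D=0$. Let $\gamma$ be the genus of $C$ and $C_r$ its $r$-th symmetric power. Let $\mathcal D_r\subset C\times C_r$ be the universal divisor and $s:C\times C_{r-1}\to C_r$ the addition map. Put
$$h_r=\mathrm{pr}_{2*}(\mathcal D_r\cdot\mathrm{pr}_1^*D)=s_*(D\times1)\in \mathrm{CH}^1(C_r).$$
The pull-back of $\mathcal D_r$ to $C\times C\times C_{r-1}$ is $\Delta_{12}+\mathrm{pr}_{13}^*\mathcal D_{r-1}$. Hence
$$s^*h_r=D\times1+1\times h_{r-1}.$$
Since $(D\times 1)^2=0$, the projection formula gives
$$h_r^{\,r}=s_*\big((D\times1)\cdot(s^*h_r)^{r-1}\big)=s_*(D\times h_{r-1}^{\,r-1}).$$
By induction, $h_r^{\,r}$ is the image of $D^{\times r}$ under $C^r\to C_r$. So the sum map $C_r\to A$ sends $h_r^{\,r}$ to $z^{*r}$.

The pull-back of $h_r$ to $C^r$ is $\sum_i\mathrm{pr}_i^*D$, so $h_r$ is numerically trivial. For $r=2\gamma+1$, the variety $C_r$ is a projective bundle over the Jacobian $J$. Thus $h_r$ is pulled back from $J$, and $h_r^{\,r}=0$ because $r>\dim J$.

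*Step 2.* Suppose $k$ is infinite and the points in the support of $z$ have separable residue fields. These points and the origin form a finite étale subscheme of $A$. By Bertini's theorem for hypersurface sections containing a subscheme [AK], it lies on a smooth geometrically connected curve in $A$. Step 1 applies.

*Step 3.* In general, since $*$ is commutative, it suffices to treat $z=\{P\}-[k':k]\{0\}$, where $P$ is a closed point and $k'=k(P)$. Using a tower of simple extensions, each separable or purely inseparable, write
$$k'=k[x_1,\dots,x_r]/(f_1,\dots,f_r).$$
Here $f_i\in k[x_1,\dots,x_i]$ is monic of degree at least $2$ in $x_i$, and $\partial f_i/\partial x_i$ is either nonzero in $k'$ or the zero polynomial. The ring
$$\mathcal O=k[[t]][x_1,\dots,x_r]/(f_1+tx_1,\dots,f_r+tx_r)$$
is finite and free over $k[[t]]$, with $\mathcal O/t=k'$. It is therefore a complete discrete valuation ring. The Jacobian matrix of its equations is triangular, and each diagonal entry is a unit or $t$. So $\mathcal O[1/t]$ is separable over $K=k((t))$.

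Since $A$ is smooth, $P$ lifts to $\tilde P\in A(\mathcal O)$. By Step 2, the cycle $\tilde z=\tilde P_*[\operatorname{Spec}\mathcal O[1/t]]-[k':k]\{0\}$ on $A_K$ is nilpotent. Specialisation commutes with exterior products and proper push-forward [Fu, §20.3], and it sends $\tilde z$ to $z$. So $z$ is nilpotent. ∎

We pass from fibres to families by the standard filtration (compare [Ro, §8]).

**Lemma 2.2.** *The groups $\mathrm{CH}^g(A)$ and $\mathrm{CH}^{g,g-1}(A)$ have finite filtrations whose graded pieces are subquotients of*
$$\bigoplus_{s\in S^{(r)}}\mathrm{CH}^{g-r}(A_s)\quad\text{and}\quad\bigoplus_{s\in S^{(r)}}\mathrm{CH}^{g-r,g-r-1}(A_s)\qquad(0\le r\le g)$$
*respectively. The piece with $r=0$ is the image of restriction to the generic fibre. All of this is compatible with push-forward by finite flat $S$-morphisms $A\to A$.*

*Proof.* Filter $C^\bullet(A,g)$ by the codimension of $\pi(x)$ in $S$. If $x\in A_s$ with $s\in S^{(r)}$, flatness gives $\operatorname{codim}_Ax=r+\operatorname{codim}_{A_s}x$. Hence the $r$-th graded complex is $\bigoplus_{s\in S^{(r)}}C^{\bullet-r}(A_s,g-r)$. Finite flat $S$-morphisms preserve both codimensions, so they act on the filtered complex. Now take its spectral sequence. ∎

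The next lemma is an integral form of a fact that is well known rationally [Kü].

**Lemma 2.3.** *Let $A$ be an abelian variety over a field. For $j\ge0$ let $\Gamma_j\in \mathrm{CH}^g(A\times A)$ be the graph of $[j]$. There is an $N\geq 1$ such that, for finitely supported families of integers $(m_j)$,*
$$\sum_jm_jj^i=0\ \text{ for }0\le i<N\quad\Longrightarrow\quad\sum_jm_j\Gamma_j=0.$$
*After inverting $(2g)!$, one can take $N=2g+1$.*

*Proof.* Let $\tau(x,y)=(x,x+y)$, so that $\Gamma_j=\tau_*^j\Gamma_0$. With $0^0=1$, the hypothesis says that $(X-1)^N$ divides $\sum m_jX^j$ in $\mathbb Z[X]$. So we must show that $(\tau_*-1)^N\Gamma_0=0$.

View $A\times A$ as an abelian scheme over the first factor. On the Chow groups of the fibre over a point $x$, the operator $\tau_*-1$ is the Pontryagin product with $\{x\}-\{0\}$. This is nilpotent by Lemma 2.1. By Lemma 2.2, some power of $\tau_*-1$ kills $\Gamma_0$.

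For the second assertion, put $\ell=c_1(\mathcal P)$ and $\phi=\mathrm{pr}_*(\ell^{2g})\in \mathrm{CH}_0(A)$. Its degree is $(2g)!\,\chi(\mathcal P)=(-1)^g(2g)!$ by [Mu, §§13, 16]. By Lemma 2.1, $\phi$ is a unit in the Pontryagin ring $\mathrm{CH}_0(A)[1/(2g)!]$.

This ring acts on $\mathrm{CH}^g(A\times A)[1/(2g)!]$ through translations of the second factor. The action commutes with $\tau_*$, and $\phi*\Gamma_0=A\times\phi$. Let $\ell_1,\ell_2$ be the two pull-backs of $\ell$ to $A\times A\times A^\vee$. Biadditivity of $\mathcal P$ gives
$$\tau_*^j(A\times\phi)=\mathrm{pr}_{12*}\big((\ell_2-j\ell_1)^{2g}\big).$$
This is a polynomial of degree at most $2g$ in $j$, so its $(2g+1)$-st finite difference vanishes. Thus $\phi*(\tau_*-1)^{2g+1}\Gamma_0=0$, and we may cancel $\phi$. ∎

**Definition 2.4.** An abelian group $M$ with commuting endomorphisms $T_a$ ($a\ge1$) has *positive weight* if, for every $a$ and every $x\in M$:

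* (i) $x$ is killed by a product of operators $T_a-a^i$ with $i\ge1$;
* (ii) the image of $x$ in $M[1/(2g)!]$ is killed by such a product with $1\le i\le2g$.

Factors may be repeated. The property passes to stable subquotients, direct sums, extensions and localisations. From now on $T_a=[a]_*$.

Let $\mathrm{CH}^g(A)^0$ be the group of classes of degree zero on the generic fibre.

**Proposition 2.5.** *The groups $\mathrm{CH}^g(A)^0$ and $\mathrm{CH}^{g,g-1}(A)$ have positive weight.*

*Proof.* By Lemma 2.2 we may work over a field. There we must treat three kinds of groups: $\mathrm{CH}^q(A)$ for $q<g$, the zero-cycles of degree zero, and $\mathrm{CH}^q(A,1)$ for $q\le g$. The map $\pi_*$ vanishes on all of them. In the last case this is because $\mathrm{CH}^j(\operatorname{Spec}k,1)=0$ for $j\le0$. So $[0]_*=e_*\pi_*$ vanishes on them too.

Take $N$ as in Lemma 2.3 and write $Q(X)=\prod_{i=1}^{N-1}(X-a^i)=\sum_rq_rX^r$. The combination $\sum_rq_r(\Gamma_{a^r}-\Gamma_0)$ satisfies the hypothesis of that lemma: its moment of order $0$ is zero, and its moment of order $i\geq 1$ is $Q(a^i)$. So this combination vanishes.

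Chow correspondences act on higher Chow groups, and $\Gamma_j$ acts as $[j]_*$. Therefore $Q(T_a)=Q(1)[0]_*=0$ on the groups in question. This proves (i), and taking $N=2g+1$ proves (ii). ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *There is a finite set $F$ of positive integers prime to $c$ with the following property. If $M$ has positive weight, then every $x\in M\otimes\Lambda_c$ is killed by a polynomial $t$ in the $T_a$, $a\in F$, with coefficients in $\Lambda_c$ and $t(1,\dots,1)=1$. In particular, if $T_ax=x$ for all $a\in F$, then $x=0$.*

*Proof.* Given $F$ and $x$, the values $t(1,\dots,1)$ of the polynomials that kill $x$ form an ideal $I\subset\Lambda_c$. We choose $F$, independently of $x$, so that $I\not\subset p\Lambda_c$ for every prime $p$ not invertible in $\Lambda_c$.

First put into $F$ some $a_0\ge2$ prime to $c$. By (ii), this handles every $p$ not dividing $(2g)!\prod_{i=1}^{2g}(a_0^i-1)$. Finitely many primes $p$ remain.

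* If $p\nmid c$, add $p$ to $F$ and use (i). Each $1-p^i$ is prime to $p$.
* If $p\mid c$, then $p>2g+1$ by the definition of $\Lambda_c$. Add a primitive root $a$ modulo $p$ that is prime to $c$, and use (ii). The numbers $(2g)!$ and $1-a^i$, for $1\le i\le 2g$, are prime to $p$. ∎

*Proof of Theorem A.* Since $A[c]$ has pure codimension $g$, the group $\mathrm{CH}^{g,g-1}(A\setminus A[c])$ consists of the elements of $G(A)$ whose divisor is supported on $A[c]$.

Put $D_c=c^{2g}S_0-A[c]$. For $a$ prime to $c$, the map $[a]$ is an automorphism of the scheme $A[c]$, so $T_aD_c=D_c$ as cycles. The class of $D_c$ lies in $\mathrm{CH}^g(A)^0$. By Proposition 2.5 and Lemma 3.1, it vanishes after tensoring with $\Lambda_c$. So $D_c=\operatorname{div}f$ for some $f\in G(A)\otimes\Lambda_c$.

The finitely many elements $(T_a-1)f$, $a\in F$, lie in $\mathrm{CH}^{g,g-1}(A)\otimes\Lambda_c$. Let $t$ be the product of the polynomials that Lemma 3.1 provides for them, and put ${}_c\Theta=tf$. Then $\operatorname{div}{}_c\Theta=tD_c=D_c$, and ${}_c\Theta$ is fixed by $T_a$ for $a\in F$.

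Applying Lemma 3.1 to a difference shows that only one element has these two properties. For any $b$ prime to $c$, the element $T_b\,{}_c\Theta$ has them as well, so it equals ${}_c\Theta$. ∎

## 4. Proof of Theorem B

Now $S$ is an arithmetic variety. Abelian schemes over $S$ are projective, so they are arithmetic varieties too. We use the following facts from [GS], all with integer coefficients.

* Two classes of Green currents for the same cycle differ by an element of $\widetilde E$. Each class has a representative that is smooth off the cycle (§§1.2–1.3).
* For morphisms that are smooth on the generic fibre, proper push-forward and flat pull-back are defined on cycles and currents, and commute with $\operatorname{div}$ and $\rho$ (§3.6).
* Multiplication by $\hat c_1$ of a hermitian line bundle is defined on $\widehat{\mathrm{CH}}$ (§4.2).
* Pull-back is defined and functorial for all morphisms (§4.4). If a section $s$ misses the support of $Z$, then $s^*(Z,\mathfrak h)=\iota(s^*\mathfrak h)$.

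### Part (1)

As a smooth bundle of groups, $A(\mathbb C)\to S(\mathbb C)$ is locally $U\times\mathbb R^{2g}/\mathbb Z^{2g}$, with constant transition matrices in $\mathrm{GL}_{2g}(\mathbb Z)$. We call such a bundle over a manifold a *torus bundle*.

**Lemma 4.1.** *Let $X$ be a torus bundle with fibres of real dimension $2g$, let $m\ge2$, and let $j<2g$. Then $1-[m]_*$ is bijective on smooth $j$-forms on $X$, and injective on $H^j(X,\mathbb R)$.*

*Proof.* For bijectivity we may work locally on the base, since unique local solutions glue. Write
$$\omega=\sum_{I,\nu}e^{2\pi i\nu\cdot x}\,\omega_{I,\nu}\wedge dx_I,$$
where the $\omega_{I,\nu}$ are forms on $U$. Smoothness means that these coefficients and all their derivatives decrease faster than any power of $|\nu|$, locally uniformly.

Put $\mu=m^{2g-|I|}$, which exceeds $1$ because $|I|\le j$. The equation $\eta-[m]_*\eta=\omega$ reads
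$$\eta_{I,\nu}-\mu\,\eta_{I,m\nu}=\omega_{I,\nu}.$$
By iteration and rapid decrease, the only possible smooth solution is
$$\eta_{I,0}=\frac{\omega_{I,0}}{1-\mu},\qquad\eta_{I,\nu}=\sum_{r\ge0}\mu^r\omega_{I,m^r\nu}\quad(\nu\ne0).$$
This is a smooth solution, because $\sum_r\mu^r|m^r\nu|^{-N}=O(|\nu|^{-N})$ for $N>2g$.

Finally, suppose $(1-[m]_*)\eta=d\beta$. Write $\beta=(1-[m]_*)\beta'$. Injectivity on forms gives $\eta=d\beta'$. ∎

Suppose two classes of Green currents for $S_0$ are fixed by $[m]_*$. Their difference is represented by a smooth form $\eta$ with $(1-[m]_*)\eta=\partial u+\bar\partial v$, where $u$ and $v$ are smooth. By Lemma 4.1, write $u=(1-[m]_*)u'$ and $v=(1-[m]_*)v'$. The operator $[m]_*$ preserves types and commutes with $\partial$ and $\bar\partial$. Injectivity therefore gives $\eta=\partial u'+\bar\partial v'$. ∎

### Parts (2) and (3)

The space $\mathbb Q L(A)\subset\widetilde E(A)$ is a quotient of $\mathrm{CH}^{g,g-1}(A)_{\mathbb Q}$, so it has positive weight. By the exact sequence (1), the torsion subgroup of $\widehat{\mathrm{CH}}{}^g(A)$ is an extension of a subgroup of $\mathrm{CH}^g(A)^0$ by $\mathbb QL(A)/L(A)$. So it too has positive weight.

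Put $\hat\phi=\mathrm{pr}_*\big(\hat c_1(\overline{\mathcal P})^{2g}\big)\in\widehat{\mathrm{CH}}{}^g(A)$. The isometry $([a]\times1)^*\overline{\mathcal P}\simeq\overline{\mathcal P}^{\otimes a}$ and flat base change give
$$[a]^*\hat\phi=a^{2g}\hat\phi.\tag{3}$$
Applying $T_a$ gives $a^{2g}(T_a-1)\hat\phi=0$. Also $T_a\hat z=\hat z$ by (c).

By (b), the class $\kappa=\hat\phi-(-1)^g(2g)!\,\hat z$ is torsion. Let $p>2g+1$ be prime and let $a$ be a primitive root modulo $p$. After localising at $p$, the class $\kappa$ is fixed by $T_a$. By (ii) it is then killed by a product of numbers $1-a^i$ with $1\le i\le2g$, and these are units at $p$. So $\kappa$ vanishes at every $p>2g+1$. This proves part (2).

For part (3), put $\eta=c^{2g}\mathfrak g-[c]^*\mathfrak g-\rho({}_c\Theta)\in\widetilde E(A)$. Then
$$c^{2g}\hat z-[c]^*\hat z=\iota(\eta)\quad\text{in }\widehat{\mathrm{CH}}{}^g(A)\otimes\Lambda_c.$$
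The left side vanishes rationally, by (b) and equation (3). Hence $\eta\in\mathbb QL(A)$. For $a$ prime to $c$ we have $[a]_*[c]^*=[c]^*[a]_*$, so $T_a\eta=\eta$. Lemma 3.1 gives $\eta=0$. ∎

## 5. Upper bounds for the denominators

**Lemma 5.1.** *Formula (2) holds. Moreover, for each prime $p$ there is an integer $c>1$, prime to $p$, with $c\equiv1\pmod n$ and*
$$v_p(c^{2g}-1)=\begin{cases}v_p(d_{g,n})+1&\text{if }p=2\text{ and }4\nmid n,\\ v_p(d_{g,n})&\text{otherwise.}\end{cases}$$

*Proof.* Put $k=2g$. We have
$$n^{k-1}\frac{B_k(1/n)}k=\frac1{kn}-\frac12+\sum_{j=2,4,\dots,k}\binom{k-1}{j-1}\frac{B_j}{j}\,n^{j-1}.$$
Suppose $p\mid n$. Since $v_p(B_j)\ge-1$, the $j$-th summand has valuation at least $j-2-v_p(j)\ge-v_p(2)$. The term $1/(kn)$ has valuation less than $-v_p(2)$. So the total has valuation $-v_p(kn)$.

Suppose $p\nmid n$. The polynomial $(B_k(x)-B_k)/k$ takes integer values on $\mathbb N$, so it is $p$-integral at $x=1/n\in\mathbb Z_p$. The $p$-part of $d_{g,n}$ is thus the $p$-part of the denominator of $B_k/k$. By von Staudt's theorem, this is $p^{1+v_p(k)}$ if $(p-1)\mid k$, and $1$ otherwise. This proves formula (2).

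Choose $c\equiv1\pmod n$ as follows.

* If $p$ is odd and $p\mid n$, or if $p=2$ and $4\mid n$, take $c=1+n$.
* If $p=2$ and $4\nmid n$, take $c\equiv5\pmod 8$.
* If $p$ is odd and $p\nmid n$, take a primitive root modulo $p^2$.

In the first two cases $v_p(c^k-1)=v_p(c-1)+v_p(k)$. In the third, $v_p(c^k-1)$ is $1+v_p(k)$ if $(p-1)\mid k$, and $0$ otherwise. ∎

*Proof of Theorem C(1) and (2).* Pulling back Theorem B(3) along any section $s$ gives
$$(cs)^*\hat z=c^{2g}\,s^*\hat z\quad\text{in }\widehat{\mathrm{CH}}{}^g(S)[1/c].\tag{4}$$
Take $s=\sigma$ and $c$ as in Lemma 5.1. Then $c\sigma=\sigma$, so $c^{2g}-1$ kills $\sigma^*\hat z=\iota(\sigma^*\mathfrak g)$ after localising at $p$. This holds for every $p$, and $\ker\iota=L(S)$. This proves part (1), and part (2) when $4\mid n$.

Now let $n\equiv2\pmod4$, with $6$ invertible on $S$. Only the prime $2$ remains. Write $L_{(2)}=L\otimes\mathbb Z_{(2)}$.

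Suppose $s$ is a nowhere zero section with $2s=0$, and $t$ is a section killed by an odd integer $c$. Then $c(s+t)=cs=s$, so $s+t$ is nowhere zero. Applying (4) to $s$ and to $s+t$ gives
$$s^*\mathfrak g-(s+t)^*\mathfrak g\in L_{(2)}(S).\tag{5}$$
We can write $\sigma=s+t$ in this way. Indeed, the $2$-primary part $s$ of $\sigma$ has order $2$, and it is nowhere zero because $A[2]$ is étale and $S$ is connected. Since $v_2\big((9^g-1)/2\big)=1+v_2(2g)=v_2(d_{g,n})$, it suffices to prove
$$\tfrac12(9^g-1)\,s^*\mathfrak g\in L_{(2)}(S).\tag{6}$$

Let $\tilde Y=A[3]\setminus S_0$ and $Y=\tilde Y/\{\pm1\}$. The maps $u:\tilde Y\to Y$ and $q:Y\to S$ are finite étale, of degrees $2$ and $(9^g-1)/2$. Let $A'=(A\times_S\tilde Y)/\{\pm1\}$, with the diagonal action. This is an abelian scheme over $Y$ with $u^*A'=A_{\tilde Y}$.

Both $s$ and the tautological $3$-torsion section of $A_{\tilde Y}$ are equivariant under $\pm1$. They descend to sections $s'$ and $t'$ of $A'$. Let $\mathfrak g'$ be the canonical class of $A'$. By (5) on each component of $Y$,
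$$\beta:=s'^*\mathfrak g'-(s'+t')^*\mathfrak g'\in L_{(2)}(Y).$$
Hence $q_*\beta\in L_{(2)}(S)$.

By Theorem B(1), the canonical class commutes with finite étale base change. Since $[3]^{-1}(s)=s+A[3]$ and $[3]_*\mathfrak g=\mathfrak g$, we get
$$2q_*\beta=(qu)_*u^*\beta=(9^g-1)s^*\mathfrak g-\big(s^*[3]_*\mathfrak g-s^*\mathfrak g\big)=(9^g-1)s^*\mathfrak g.$$
This is an identity in the real vector space $\widetilde E(S)$, so we may divide by $2$. This gives (6). ∎

*Proof of Corollary D.* By Theorem A, $[c]^*S_0=c^{2g}S_0$ in $\mathrm{CH}^g(A)[1/c]$. Apply $e^*$, using $[c]\circ e=e$ and the self-intersection formula $e^*S_0=(-1)^gc_g(e^*\Omega_{A/S})$. We find that $c^{2g}-1$ kills $c_g(e^*\Omega_{A/S})$ in $\mathrm{CH}^g(S)[1/c]$. Lemma 5.1 with $n=1$ gives the first assertion.

Over a field or over $\mathbb Z$, the stack $\mathcal A_g$ is the quotient of a smooth quasi-projective scheme by some $\mathrm{GL}_N$. By definition [EG], $\mathrm{CH}^g(\mathcal A_g)$ is then $\mathrm{CH}^g(S)$ for a smooth scheme $S$ that is open in a vector bundle over $\mathcal A_g$. The first assertion applies to this $S$. ∎

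## 6. Sharpness: proof of Theorem C(3)

Put $k=2g$ and $d^c=(\partial-\bar\partial)/4\pi i$. The operator $d^c$ sends $\operatorname{im}\partial+\operatorname{im}\bar\partial$ to exact currents.

We shall exhibit $\zeta(1-2g;1\bmod n)$ as a period of $d^c\sigma^*\mathfrak g$. That boundary periods of Eisenstein classes are zeta values is a familiar principle; see [Fa, Ki]. We need the exact integral normalisation, so we compute the period directly.

**Lemma 6.1.** *If $\eta\in L(S)$, then $d^c\eta$ is closed and has integral periods.*

*Proof.* Write $\eta=\rho\big(\sum(W_j,f_j)\big)$ with $\sum\operatorname{div}f_j=0$. We have $d^c\log|f_j|^2=\frac1{2\pi}d\arg f_j$, so constant $f_j$ contribute nothing. For the others, pass to a resolution of $W_j(\mathbb C)$ on which $f_j$ is a morphism to $\mathbb P^1$. Choose a branch of $\arg$ cut along a generic ray $\gamma$ from $0$ to $\infty$.

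Differentiating the bounded function $\frac1{2\pi}\arg f_j$ as a current shows that $d^c\log|f_j|^2$ differs by an exact current from integration over the suitably oriented chain $f_j^{-1}(\gamma)$. The images of these chains in $S(\mathbb C)$ add up to a locally finite integral cycle, since $\sum\operatorname{div}f_j=0$. By Poincaré duality, the class of $d^c\eta$ is integral. ∎

Let $S'$ be a covering space of a component of $S(\mathbb C)$, and let $X\to S'$ be the pull-back of $A(\mathbb C)$. Suppose that $X$ has positively oriented fibre coordinates $(y,x_1,\dots,x_{k-1})\in(\mathbb R/\mathbb Z)^k$ with transition maps
$$y'=y,\qquad x'=Ux+by\qquad(U\in \mathrm{SL}_{k-1}(\mathbb Z),\ b\in\mathbb Z^{k-1}).$$
By a partition of unity, choose a smooth section $\xi$ of the bundle of Lie algebras with $y$-coordinate $1$. Locally $\xi=(1,\xi_1,\dots,\xi_{k-1})$, where the $\xi_i$ are functions on $S'$.

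**Proposition 6.2.** *Let $\sigma$ be a torsion section with $y\circ\sigma=1/n$, where $n\ge2$. On $S'$, the form $d^c\sigma^*\mathfrak g$ is cohomologous to*
$$-\frac{B_k(1/n)}k\,d\xi_1\wedge\dots\wedge d\xi_{k-1}.$$

*Proof. Step 1: the equations satisfied by $d^c\mathfrak g$.* Choose a representative of $\mathfrak g$ that is smooth off $S_0$, and let $\psi$ be the pull-back of $d^c\mathfrak g$ to $X$. Then $[m]_*\psi-\psi$ is exact, and $d\psi=\omega-\delta_{S_0}$ with $\omega$ smooth.

By (b) and equation (3), $[m]^*\omega=m^k\omega$ for all $m$. The form $[m]^*\omega$ has only Fourier frequencies divisible by $m$, so $\omega$ has only the frequency $0$. The eigenvalue $m^k$ then forces $\omega=h\cdot\mathrm{vol}$, where $\mathrm{vol}=dy\wedge dx_1\wedge\dots\wedge dx_{k-1}$ and $h$ is a function on $S'$. Integrating $d\psi=\omega-\delta_{S_0}$ over the fibres gives $h=1$.

*Step 2: averaging.* Let $\mathrm{Av}$ denote averaging over translations in the variables $x_i$. The transition maps preserve the subtorus $y=0$, so $\mathrm{Av}$ is globally defined on forms and currents. It commutes with $d$ and $[m]_*$. Hence
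$$d\,\mathrm{Av}\,\psi=(1-\delta(y))\,\mathrm{vol}.$$

On $X^\circ=\{y\ne0\}$, the form $\psi-\mathrm{Av}\,\psi$ is smooth and closed, and has average zero. We claim that it is exact. Forms of average zero define a bounded complex of fine sheaves on $S'\times(0,1)$. This complex is exact, because averaging over a compact connected group induces the identity on de Rham cohomology. So its complex of global sections is exact, which proves the claim.

*Step 3: an explicit solution.* Put $\theta_i=dx_i-\xi_i\,dy$. With an indeterminate $s$, define forms $\alpha_j$ by
$$\bigwedge_{i=1}^{k-1}(\theta_i+s\,d\xi_i)=\sum_{j=0}^{k-1}s^j\alpha_j,\qquad\alpha_k=0.$$
The vectors $(\theta_i)$ and $(d\xi_i)$ both transform by $U$, so the $\alpha_j$ are globally defined. Since $d\theta_i=dy\wedge d\xi_i$, the operator $d$ acts on the displayed product as $dy\wedge\partial/\partial s$. Thus
$$d\alpha_j=(j+1)\,dy\wedge\alpha_{j+1},\qquad dy\wedge\alpha_0=\mathrm{vol},\qquad[m]^*\alpha_j=m^{k-1-j}\alpha_j.$$
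With $\bar B_j$ the periodic Bernoulli functions, put
$$\psi'=\sum_{j=0}^{k-1}(-1)^j\,\frac{\bar B_{j+1}(y)}{j+1}\,\alpha_j.$$
As distributions, $\bar B_1'=1-\delta$ and $\bar B_{j+1}'=(j+1)\bar B_j$ for $j\ge1$. So the expression for $d\psi'$ telescopes, and
$$d\psi'=(1-\delta(y))\,\mathrm{vol}.$$
The distribution relation for Bernoulli functions gives $[m]_*\bar B_{j+1}(y)=m^{k-1-j}\bar B_{j+1}(y)$ on $X$. By the projection formula, $[m]_*\psi'=\psi'$.

*Step 4: comparison.* The current $\mathrm{Av}\,\psi-\psi'$ is closed, and its class in $H^{k-1}(X,\mathbb R)$ is fixed by $[m]_*$. By Lemma 4.1 this class is zero. Together with Step 2, this shows that the smooth form $\psi-\psi'$ on $X^\circ$ is exact.

The coordinates of $\sigma$ are locally constant, so $\sigma^*\theta_i=0$. Only the term $j=k-1$ survives in $\sigma^*\psi'$, and it is the stated form. ∎

*Proof of Theorem C(3).* Let $V=\mathbb Zf\oplus V'\oplus\mathbb Zf'$ be a unimodular symplectic lattice of rank $2g$, where $f,f'$ span a hyperbolic plane orthogonal to $V'$. Let $\Gamma\subset \mathrm{Sp}(V)$ be the stabiliser of $f/n\in V_{\mathbb Q}/V$. Let $\Gamma(3n)$ be the principal congruence subgroup and put $\Phi=\Gamma/\Gamma(3n)$.

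The quotient $\Gamma(3n)\backslash\mathfrak H_g$ of Siegel space is a smooth quasi-projective variety. It carries a $\Phi$-equivariant universal abelian scheme with the invariant section $f/n$.

Choose an invariant Zariski open subset $W$ of a complex representation of $\Phi$, such that $\Phi$ acts freely on $W$ and the complement has codimension greater than $g$. The free locus in a large multiple of the regular representation will do. Then $W$ is $2g$-connected. Put
$$S=\big((\Gamma(3n)\backslash\mathfrak H_g)\times W\big)/\Phi.$$
This variety is smooth, connected and quasi-projective. The abelian scheme and its section descend to $A/S$ and $\sigma$. The section $\sigma$ has order $n$ in every fibre.

Analytically, put $\widetilde S=\mathfrak H_g\times W$, on which $\Gamma$ acts freely and properly. Then
$$S^{\rm an}=\Gamma\backslash\widetilde S,\qquad A^{\rm an}=\Gamma\backslash(\widetilde S\times V_{\mathbb R}/V).$$

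For $v\in nV'$ and $t\in n\mathbb Z$, define a unipotent symplectic automorphism of $V$ by
$$f\mapsto f+v+tf',\qquad w\mapsto w+\langle v,w\rangle f'\ \ (w\in V'),\qquad f'\mapsto f',$$
where the sign of $f'$ is chosen so that $\langle f',f\rangle=1$. These automorphisms form a subgroup $\Gamma_\infty\subset\Gamma$. It preserves the coefficient $y$ of $f$. So Proposition 6.2 applies to the covering $S'=\Gamma_\infty\backslash\widetilde S$.

The group $\Gamma_\infty$ acts on the affine hyperplane $\mathbb A=\{y=1\}\simeq V'_{\mathbb R}\times\mathbb R$ by
$$(w,r)\mapsto(w+v,\ r+t+\langle v,w\rangle).$$
This action is free and proper, preserves the volume form, and has a cube of side $n$ as a fundamental domain. So $M=\Gamma_\infty\backslash\mathbb A$ is a closed oriented manifold of dimension $k-1$ and volume $n^{k-1}$.

Since $\widetilde S$ is $2g$-connected, obstruction theory gives a smooth $\Gamma_\infty$-equivariant map $j:\mathbb A\to\widetilde S$. The section $\xi$ is an equivariant map $\widetilde S\to\mathbb A$. The composite $\xi\circ j$ is equivariantly homotopic to the identity, by the straight-line homotopy. Hence
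$$\int_Mj^*(d\xi_1\wedge\dots\wedge d\xi_{k-1})=\pm n^{k-1}.$$
By Proposition 6.2, the period of $d^c\sigma^*\mathfrak g$ over the integral cycle $M\to S^{\rm an}$ is
$$\pm\,n^{2g-1}\frac{B_{2g}(1/n)}{2g}.$$
If $m\,\sigma^*\mathfrak g\in L(S)$, then $m$ times this number is an integer, by Lemma 6.1. Therefore $d_{g,n}\mid m$. ∎
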